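\documentclass[prd,letterpaper,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Asymptotically perfect fireballs of non-relativistic, dissipative hydrodynamics without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasza, Csernai and Cs\"org\H{o} found spherical solutions of the Navier-Stokes equations that become perfect fluid solutions at late times, and conjectured the same for rotating ellipsoids. We prove this conjecture for all initial conditions, for any gas with $p=nT$ whose heat capacity per particle is bounded and at least $3/2$. For Gaussian ellipsoids with temperature dependent viscosities we find a necessary and sufficient condition, which involves the bulk viscosity but not the shear viscosity. We also bound the entropy produced by a finite fireball of arbitrary shape, with arbitrary shear viscosity and heat conduction. If the bulk viscosity is $\zeta=\nu n$ and $\varepsilon=\kappa p$, every such fireball ends up cooling adiabatically for $\kappa>3$, and none does for $\kappa\le3$. In the latter range the effective temperature follows a universal law that is independent of the initial state and proportional to $\nu$.
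\end{abstract}
\maketitle

\section{Introduction}

The fireballs of heavy ion collisions, like clouds of strongly interacting atoms, expand almost as perfect fluids. Their viscosities have to be inferred from the late stage of the expansion, so it matters which effects of dissipation survive at late times. Exact solutions with a linear velocity field have long been used to study such expansions, in gas dynamics~\cite{Ovs,Dyson} and in nuclear physics~\cite{ZBG,CN,NC}.

Viscous solutions with a Hubble flow were obtained for relativistic kinematics in refs.~\cite{Csanad,CK}. Kasza, Csernai and Cs\"org\H{o}~\cite{KCC} then constructed spherical, non-relativistic solutions with a bulk viscosity proportional to the pressure. They found these solutions to be asymptotically equal to perfect fluid solutions, analytically for a homogeneous pressure and numerically for finite, accelerating fireballs. Shear viscosity cancels in their setting, and heat conduction is neglected. They conjectured that spheroidal, ellipsoidal and rotating solutions are asymptotically perfect as well. Examples were announced in ref.~\cite{talk}, but we know of no proof for general initial conditions.

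In this paper we prove the conjecture, and we find the exact condition on a temperature dependent bulk viscosity under which it remains true. The proof rests on an entropy inequality that does not refer to the shape of the fireball. This allows us to go beyond parametric solutions and to determine the cooling law and the entropy production of fireballs with no symmetry at all.

For the ellipsoidal family we prove that the solutions exist for all times. For arbitrary shapes we do not address the existence problem: the results apply to every solution that exists for all times and obeys the global balance laws.

\section{Navier-Stokes equations and balance laws of finite fireballs}
\label{sec:NS}

The particle density $n$, the velocity $\bv$ and the energy density $\varepsilon$ satisfy
\begin{align}
\partial_t n+\nabla\cdot(n\bv)&=0,\label{cont}\\
mn(\partial_t+\bv\cdot\nabla)\bv+\nabla p&=\nabla(\zeta\theta)+2\nabla\cdot(\eta\hat D),\label{mom}\\
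\partial_t\varepsilon+\nabla\cdot(\varepsilon\bv)+p\theta&=\nabla\cdot(\lambda\nabla T)+\zeta\theta^2+2\eta|\hat D|^2 .\label{en}
\end{align}
Here $\theta=\nabla\cdot\bv$, the tensor $\hat D$ is the traceless symmetric part of $\nabla\bv$, and $|\cdot|$ is the Euclidean norm of a matrix. The bulk viscosity $\zeta$, the shear viscosity $\eta$ and the heat conductivity $\lambda$ are non-negative and may depend on position and time. For this reason $\eta$ stands inside the divergence in eq.~\eqref{mom}.

We use the equation of state of ref.~\cite{KCC},
\begin{equation}
p=nT,\qquad \varepsilon=\kappa(T)p=n\,e(T),\qquad e(T)=\int_0^Tc(T')\,dT',\qquad \tfrac32\le c(T)\le c_{\max},\label{eos}
\end{equation}
with a smooth heat capacity $c$. The lower bound is the contribution of the translational degrees of freedom, and it is assumed throughout. The entropy density is $\sigma=n[\varphi(T)-\ln n]$, where $\varphi'=c/T$. If $\kappa$ is constant, then $c=\kappa$ and $\varphi=\kappa\ln T$, and we write
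\[
a=3/\kappa\in(0,2].
\]
Logarithms are taken in fixed units. The letter $C$ denotes constants that may depend on the solution but not on time. An integral without a measure is a spatial integral over the region $n>0$.

Let us introduce
\begin{gather*}
N=\int n,\quad P=\int p,\quad U=\int\varepsilon,\quad K=\frac m2\int n\bv^2,\quad E=K+U,\\
S=\int\sigma,\quad Y=-\int n\ln n,\quad Q=\int\big(\zeta\theta^2+2\eta|\hat D|^2\big).
\end{gather*}
When no boundary terms arise, integration of eqs.~(\ref{cont}--\ref{en}) gives
\begin{gather}
\dot N=\dot E=0,\qquad \dot U=Q-\int p\theta,\qquad \dot Y=\int n\theta,\label{bal}\\
\frac{d}{dt}\int nr^2=2\int n\,\br\cdot\bv,\qquad
\frac{d}{dt}\int mn\,\br\cdot\bv=2K+3P-3\int\zeta\theta,\label{virial}\\
\dot S\ge\int\frac{\zeta\theta^2+2\eta|\hat D|^2}{T}.\label{second}
\end{gather}
The shear stress is traceless, so it is absent from eq.~\eqref{virial}. In eq.~\eqref{second} we dropped the non-negative contribution of heat conduction.

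By a \emph{finite fireball} we mean a classical solution for all $t\ge t_0$, with $N>0$ and with $T>0$ wherever $n>0$, for which these integrals converge absolutely and eqs.~(\ref{bal}--\ref{second}) hold in time-integrated form. This is the case for smooth solutions that fall off fast enough. Vacuum regions are allowed.

\section{Effective temperature and a bound on the entropy production}
\label{sec:bound}

In this section we consider a finite fireball for which either $\kappa$ is constant or $T$ is spatially homogeneous. In both cases $U=Ne(\bar T)$, where $\bar T=P/N$ is the mean temperature.

Define a radius by $3NR^2=\int nr^2$ and a speed by $3Nmu^2=2E$. The first of eqs.~\eqref{virial} and the Cauchy-Schwarz inequality give $\dot R\le u$. We choose the origin of time so that $t_0=R(t_0)/u$. Then $R(t)\le ut$ for all $t\ge t_0$.

The deviation from the Hubble flow carries a kinetic energy $W$. Counting it as heat defines an \emph{effective temperature} $T_*\ge\bar T$:
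\begin{equation}
W=\frac m2\int n\Big(\bv-\frac{\br}{t}\Big)^2,\qquad G=W+U=Ne(T_*).
\end{equation}
Since $G=E-t^{-1}\int mn\,\br\cdot\bv+\frac12t^{-2}\int mnr^2$, eqs.~\eqref{virial} yield
\begin{equation}
t\dot G=-2W-3P+3\int\zeta\theta=-3NT_*-\Lambda+3\int\zeta\theta,
\qquad \Lambda=2W-3N(T_*-\bar T).\label{G}
\end{equation}
From $c\ge3/2$ we get $W=N[e(T_*)-e(\bar T)]\ge\frac32N(T_*-\bar T)$, so $\Lambda\ge0$. For constant $\kappa$ we have $\Lambda=(2-a)W$.

Next we bound the entropy from above. We have $\int n\varphi(T)\le N\varphi(\bar T)$, by Jensen's inequality for constant $\kappa$ and trivially for homogeneous $T$. At fixed $N$ and $R$, the integral $Y$ is largest for a spherical Gaussian, by the Gibbs inequality. Therefore
\begin{equation}
S\le N\varphi(T_*)+Y,\qquad
Y\le Y_G(t)\equiv N\Big[3\ln\big(\sqrt{2\pi}\,ut\big)+\tfrac32-\ln N\Big].\label{gibbs}
\end{equation}
The entropy deficit
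\begin{equation}
\Phi=N\varphi(T_*)+Y_G-S\label{Phi}
\end{equation}
is thus non-negative. Its derivative is $\dot G/T_*+3N/t-\dot S$, so that
\begin{equation}
\dot\Phi+\dot S+\frac{\Lambda}{tT_*}=\frac{3}{tT_*}\int\zeta\theta .\label{master}
\end{equation}
By eq.~\eqref{second}, $(\int\zeta\theta)^2\le\dot S\int\zeta T$. Put $\Delta S(t)=S(t)-S(t_0)$ and
\begin{equation}
J=\int_{t_0}^\infty\frac{dt}{t^2T_*^2}\int\zeta T .
\end{equation}
Applying the Cauchy-Schwarz inequality in time, the absolute value of the right side of eq.~\eqref{master} has an integral over $[t_0,t]$ of at most $3\sqrt{J\Delta S}$. Since $\Phi$ and $\Lambda$ are non-negative, we obtain $\Delta S\le\Phi(t_0)+3\sqrt{J\Delta S}$.

If $J$ is finite, this quadratic inequality bounds $\Delta S$, and the right side of eq.~\eqref{master} is absolutely integrable. Then $\Lambda/(tT_*)$ is integrable and $\Phi$ has a limit. We have proved the following statement.

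\begin{result}\label{r1}
If $J<\infty$, then for any shear viscosity and heat conductivity
\begin{equation}
\sqrt{\Delta S(\infty)}\le\sqrt{\Phi(t_0)}+3\sqrt J .\label{bound}
\end{equation}
Moreover, $\varphi(T_*)+3\ln t$ has a finite limit, and $\int^\infty\Lambda\,dt/(tT_*)<\infty$.
\end{result}

For example, take a monatomic gas ($\kappa=3/2$, $\zeta=0$) released from rest as an isothermal Gaussian with radii $R_x,R_y,R_z$. Then $J=0$ and $T_*(t_0)=2\bar T(t_0)$, so
\begin{equation}
\frac{\Delta S}{N}\le\ln\frac{\big[\tfrac23(R_x^2+R_y^2+R_z^2)\big]^{3/2}}{R_xR_yR_z}.
\end{equation}
The growth $\Delta S\propto t^{1/6}$ seen for such a cloud in the simulations of ref.~\cite{Schafer} must therefore be a transient.

\section{Exact solutions for rotating, triaxial fireballs}

\subsection{Scale equations and existence for all times}
\label{sec:ell}

Let $A(t)$ be an arbitrary real $3\times3$ matrix with $\det A>0$, and set
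\begin{equation}
\bv=\dot AA^{-1}\br,\qquad s=|A^{-1}\br|^2,\qquad n=\frac{\mathcal N\,\cV(s)}{\det A},\qquad T=T_c(t)\cT(s),\qquad (\cV\cT)'=-\frac{\cV}{2},\label{ansatz}
\end{equation}
with a constant $\mathcal N$. This describes a triaxial ellipsoid that may tumble and carry internal vorticity. The last equation is the matching condition of ref.~\cite{KCC}, whose constant $C_E>0$ has been absorbed into $A$. Writing $\tau_\zeta=\zeta/p$ and $\tau_\eta=\eta/p$, we consider two cases:
\begin{itemize}
\item[(a)] $\cT=1$ and $\cV=\exp(-s/2)$, with any $\kappa(T)$ obeying eq.~\eqref{eos}, any $\lambda$, and any smooth functions $\tau_\zeta(T),\tau_\eta(T)\ge0$ on $T>0$;
\item[(b)] any matching profiles, with $\lambda=0$ and constant $\kappa$, $\tau_\zeta$, $\tau_\eta$.
\end{itemize}
The variable $s$ is constant along the flow and $\theta=\frac{d}{dt}\ln\det A$, so eq.~\eqref{cont} holds. The acceleration is $\ddot AA^{-1}\br$, and $\nabla p=-nT_cA^{-\mathsf T}A^{-1}\br$. Hence eqs.~\eqref{mom} and \eqref{en} reduce to
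\begin{align}
m\ddot A&=T_c\,MA^{-\mathsf T}, & M&=(1-\tau_\zeta\theta)\mathbf 1-2\tau_\eta\hat D,\label{ode1}\\
\dot\cS&=\tau_\zeta\theta^2+2\tau_\eta|\hat D|^2, & \cS&=\varphi(T_c)+\ln\det A.\label{ode2}
\end{align}
When $A$ is a multiple of the unit matrix, these are the accelerating solutions of ref.~\cite{KCC}.

The equations do not depend on the profiles. To analyse them we may therefore use the Gaussian profile. It gives a finite fireball with homogeneous temperature, for which $S=N\cS+\mathrm{const}$ and $W=\frac12Nm|\dot A-A/t|^2$.

Eqs.~(\ref{ode1},\ref{ode2}) conserve $\frac m2|\dot A|^2+e(T_c)$. Thus $T_c\le C$, and $A$ grows at most linearly. Since $\cS$ does not decrease, it follows that
\begin{equation}
\ln\det A\ge-C,\qquad \varphi(T_c)\ge-3\ln t-C.\label{low}
\end{equation}
On bounded time intervals the solution stays in a compact subset of $\{\det A>0,\ T_c>0\}$. It therefore exists for all $t\ge t_0$.

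\subsection{Discussion: related solutions and methods}

For perfect fluids the matrix ansatz is due to Ovsyannikov~\cite{Ovs} and Dyson~\cite{Dyson}. Rotating fireballs of this type were studied in refs.~\cite{CN,NC}. Sideris~\cite{Sideris} proved that the inviscid, isentropic motions have $\det A$ of order $t^3$ for $\kappa\ge3/2$, and constructed motions with prescribed asymptotic states. Our fixed point arguments are of the same kind. The stability of these motions was established in refs.~\cite{HJ,SS}.

Viscous scaling solutions are used for cold Fermi gases~\cite{Cao,Schafer}, and ellipsoidal solutions with $\zeta,\eta\propto p$ were announced in ref.~\cite{talk}. We do not claim the reduction to ordinary differential equations as new. Hu, Xin and Yuan~\cite{HXY} recently proved the stability of spherical solutions with viscosities proportional to the pressure. Their model is isentropic, so viscous heating, which decides the questions studied here, does not occur in it.

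The functional $G$ is classical in the theory of compressible flows~\cite{Chemin,Xin}. Carles, Carrapatoso and Hillairet~\cite{CCH} used a similar functional to show that the rescaled density of a barotropic fluid converges, and subsection~\ref{sec:hubble} follows that idea. The absence of shear viscosity from eq.~\eqref{virial} has been exploited experimentally~\cite{EJT}. Comparison with the entropy of an expanding Maxwellian is familiar in kinetic theory~\cite{BGGL}, which corresponds to $\kappa=3/2$ and $\zeta=0$. What we add is control of the bulk viscous heating, which feeds back on the cooling law.

Finally, the three cooling laws in eq.~\eqref{three} below appear in an explicit relativistic solution of Csan\'ad, Nagy, Jiang and Cs\"org\H{o} (Case D of ref.~\cite{Csanad}), whose density and temperature depend on the proper time only. We show that in the non-relativistic theory they govern all finite fireballs with $\zeta\propto n$.

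\section{Asymptotically perfect and imperfect fluid behaviour}

Following ref.~\cite{KCC}, we write $f\sim g$ if $f/g\to1$ as $t\to\infty$. A solution $(A,T_c)$ of eqs.~(\ref{ode1},\ref{ode2}) is \emph{asymptotically perfect} if there is a solution $(X,T_X)$ of the same equations with $\tau_\zeta=\tau_\eta=0$ such that
\begin{equation}
AX^{-1}\to\mathbf 1,\qquad \dot A\dot X^{-1}\to\mathbf 1,\qquad T_c\sim T_X .\label{def}
\end{equation}

\begin{result}\label{r2}
Let $\tau_\zeta(T)$ be monotonic near $T=0$, and let $\tau_\eta(T)$ be arbitrary. If
\begin{equation}
\int_0^1\tau_\zeta(T)\exp\Big(\frac{\varphi(T)}{3}\Big)\frac{dT}{T}<\infty,\label{crit}
\end{equation}
then every solution of eqs.~(\ref{ode1},\ref{ode2}) is asymptotically perfect. If the integral diverges, none is.
\end{result}

A constant $\tau_\zeta$ satisfies eq.~\eqref{crit}, which proves the conjecture of ref.~\cite{KCC} for the equations of state~\eqref{eos}. For constant $\kappa$ and $\zeta\propto nT^\alpha$, the condition reads $\alpha>1-\kappa/3$. With constant coefficients the correspondence is one-to-one.

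\begin{result}\label{r3}
Fix constants $\kappa$, $\tau_\zeta$, $\tau_\eta$, and consider solutions defined at all sufficiently late times. The conditions $A-X\to0$ and $T_c\sim T_X$ define a bijection between the viscous and the perfect solutions. Paired solutions have the same energy and angular momentum, and
\begin{equation}
A-X=O(t^{-3/\kappa}),\qquad \frac{T_c}{T_X}=1-\frac{9\tau_\zeta}{\kappa t}+o\Big(\frac1t\Big).\label{rates}
\end{equation}
\end{result}

For an arbitrary shape there is no explicit perfect solution to compare with, so we compare global quantities. Let $\kappa$ be constant. We call a finite fireball \emph{asymptotically perfect in the mean} if
\begin{equation}
\Delta S(\infty)<\infty\qquad\text{and}\qquad T_*\sim b\,t^{-3/\kappa}\quad\text{for some }b>0.\label{mean}
\end{equation}
By Result~\ref{r1}, this holds for all fireballs with $\zeta=0$, including those of a perfect fluid. In the next two statements the shape, the shear viscosity and the heat conductivity are arbitrary.

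\begin{result}\label{r4}
Let $\zeta=\tau p$ with a constant $\tau>0$. Every finite fireball with
\begin{equation}
\sup_{\br}T(\br,t)\le C\,t^{1-3/\kappa}\label{hot}
\end{equation}
is asymptotically perfect in the mean. In particular, a bounded temperature suffices for $\kappa\ge3$. For each $\kappa$ there is a finite fireball that is not asymptotically perfect in the mean, and for $\kappa<3$ there is one with bounded temperature.
\end{result}

\begin{result}\label{r5}
Let $\zeta=\nu n$ with a constant $\nu>0$. Every finite fireball satisfies
\begin{equation}
\begin{aligned}
\kappa>3&:& T_*&\sim b\,t^{-3/\kappa}\quad(b>0), & \Delta S/N&=O(1),\\
\kappa=3&:& T_*&\sim 3\nu\,\frac{\ln t}{t}, & \Delta S/N&=3\ln\ln t+O(1),\\
\tfrac32\le\kappa<3&:& T_*&\sim\frac{9\nu}{(3-\kappa)\,t}, & \Delta S/N&=(3-\kappa)\ln t+O(1).
\end{aligned}\label{three}
\end{equation}
\end{result}

The following subsections contain the proofs.

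\subsection{Asymptotic analysis for ellipsoids with temperature dependent viscosities}

Define the adiabats $\Theta_h(t)$ by $\varphi(\Theta_h)=h-3\ln t$. The substitution $T=\Theta_h(t)$ gives $dt/t^2=-\frac c3\exp[(\varphi-h)/3]\,dT/T$. Hence, for any $h$, condition~\eqref{crit} is equivalent to
\begin{equation}
\int^\infty\tau_\zeta(\Theta_h(t))\,\frac{dt}{t^2}<\infty.\label{crit2}
\end{equation}

Suppose first that it holds. By eq.~\eqref{low}, $\Theta_h\le T_c\le C$ for a suitable $h$. Since $\tau_\zeta$ is monotonic near zero, $\tau_\zeta(T_c)\le C+\tau_\zeta(\Theta_h)$. As $T_c\le T_*$, we find $J\le N\int\tau_\zeta(T_c)\,dt/t^2<\infty$. Result~\ref{r1} shows that $\cS$ has a finite limit $\cS_\infty$ and that $\varphi(T_*)\le C-3\ln t$. With $\beta=3/c_{\max}$, it follows that
\begin{equation}
\ln\det A=\cS-\varphi(T_c)\ge3\ln t-C,\qquad |\dot A-A/t|^2\le CT_*\le Ct^{-\beta}.
\end{equation}
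By the second estimate, $\frac{d}{dt}(A/t)=(\dot A-A/t)/t$ is integrable. Together with the first, this gives a matrix $B$ with
\begin{equation}
A/t\to B,\qquad \dot A\to B,\qquad \det B>0.\label{B}
\end{equation}

A perfect solution with entropy $\cS_\infty$ obeys
\begin{equation}
\ddot X=F(X)\equiv\frac{T_X}{m}X^{-\mathsf T},\qquad T_X=\varphi^{-1}(\cS_\infty-\ln\det X).
\end{equation}
For $X/t$ in a small closed ball around $B$ we have $|F|\le Ct^{-1-\beta}$ and $|\partial F/\partial X|\le Ct^{-2-\beta}$. Consider the continuous functions on $[t_1,\infty)$ with $X/t$ in this ball, with the norm $\sup|X|/t$, and the map
\begin{equation}
X(t)\mapsto tB-\int_{t_1}^tdt'\int_{t'}^\infty F(X(t''))\,dt''.
\end{equation}
The distance of the image from $tB$ and the Lipschitz constant of the map are both $O(t_1^{-\beta})$. For large $t_1$ there is thus a fixed point. It is a perfect solution with $\dot X\to B$, and hence $X/t\to B$. Finally,
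\[
\varphi(T_c)-\varphi(T_X)=\cS-\cS_\infty+\ln(\det X/\det A)\to0,
\]
which gives $T_c\sim T_X$ because $c\ge3/2$. This proves eq.~\eqref{def}.

Now suppose that the integral~\eqref{crit} diverges. Then $\tau_\zeta$ is unbounded near zero, so it is non-increasing there. Assume that some solution satisfies eq.~\eqref{def}. Eq.~\eqref{B} applies to the perfect solution $X$, so $t^{-3}\det A$ has a positive limit. Since $T_c\sim T_X$ and $c\le c_{\max}$, the entropy $\cS$ is bounded, and $T_c\le\Theta_h$ for some $h$. Also $\int_t^{2t}\theta\,dt'\to3\ln2>1$. For large $t$, eq.~\eqref{ode2} therefore gives
\begin{equation}
\cS(2t)-\cS(t)\ge\tau_\zeta(\Theta_h(t))\int_t^{2t}\theta^2dt'\ge\frac{\tau_\zeta(\Theta_h(t))}{t}\ge\int_{t/2}^{t}\tau_\zeta(\Theta_h(t'))\frac{dt'}{t'^2}.
\end{equation}
Summing over $t=2^j$ yields eq.~\eqref{crit2}, a contradiction. Result~\ref{r2} is proved.

\subsection{Asymptotic analysis for ellipsoids with viscosities proportional to the pressure}

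Let $\kappa,\tau_\zeta,\tau_\eta$ be constant, so that $\beta=a$. Put $\delta=A-X$ and $q=\cS-\cS_\infty$. The equations of motion, with $\delta,\dot\delta,q\to0$, take the form
\begin{align}
\delta(t)&=\int_t^\infty(t'-t)H(t')\,dt',\qquad H=\exp(q/\kappa)\,MF(A)-F(X),\label{int1}\\
q(t)&=-\int_t^\infty\big(\tau_\zeta\theta^2+2\tau_\eta|\hat D|^2\big)\,dt'.\label{int2}
\end{align}

Let the viscous solution be given. By eq.~\eqref{B}, $t\dot AA^{-1}\to\mathbf 1$. Hence $M-\mathbf 1=O(1/t)$ and $tq\to-9\tau_\zeta$, so that
\[
H=F(A)-F(A-\delta)+O(t^{-2-a}),
\]
with a remainder independent of $\delta$. On the set $\sup_{t\ge t_1}|\delta|\le1$, the right side of eq.~\eqref{int1} has size and Lipschitz constant $O(t_1^{-a})$. For large $t_1$ its unique fixed point provides $X$.

Conversely, let $X$ be given, with entropy $\cS_\infty$. We regard eqs.~(\ref{int1},\ref{int2}) as a map on the ball
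\[
\|(\delta,q)\|\equiv\sup_{t\ge t_1}\big(|\delta|+t|\dot\delta|+t|q|\big)\le9\tau_\zeta+1 .
\]
Since $X$ satisfies eq.~\eqref{B}, we have $t\dot AA^{-1}\to\mathbf 1$ and $H=O(t^{-2-a})$ uniformly on this ball. The image has norm $9\tau_\zeta+o(1)$ as $t_1\to\infty$, so the ball is mapped into itself. In this norm the Lipschitz constant of $\dot AA^{-1}$ is $O(t^{-2})$. That of $H$ is then $O(t^{-2-a})$, and that of the integrand of eq.~\eqref{int2} is $O(t^{-3})$. The map is a contraction with constant $O(t_1^{-a}+t_1^{-1})$, and its fixed point provides $(A,T_c)$.

For uniqueness, take any pair with $A-X\to0$ and $T_c\sim T_X$. The two solutions have the same $B$ and the same limiting entropy. Thus $\dot\delta\to0$, $tq\to-9\tau_\zeta$ and $H=O(t^{-2-a})$. The pair solves eqs.~(\ref{int1},\ref{int2}), with $\delta=O(t^{-a})$ and $\dot\delta=O(t^{-1-a})$, so it lies in both of the above sets for large $t_1$. Each member of the pair therefore determines the other.

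Eq.~\eqref{rates} now follows from $T_c/T_X=\exp(q/\kappa)(\det X/\det A)^{1/\kappa}$. The energy of either solution is fixed by $|B|^2$. The angular momentum is proportional to $A\dot A^{\mathsf T}-\dot AA^{\mathsf T}$, which is conserved because $M$ is symmetric. Its values for $A$ and $X$ differ by $O(t^{-a})$, so they coincide. Result~\ref{r3} is proved.

\subsection{Asymptotic analysis for arbitrary shapes and $\zeta\propto p$}

For $\zeta=\tau p$, eq.~\eqref{bal} gives $\int\zeta\theta=\tau(Q-\dot U)$. By eq.~\eqref{G}, the quantity $\Gamma=t^aG+3\tau t^{a-1}U$ satisfies
\begin{equation}
\dot\Gamma=-(2-a)t^{a-1}W+3\tau t^{a-1}Q+3\tau(a-1)t^{a-2}U.\label{Gamma}
\end{equation}
Eqs.~\eqref{second} and \eqref{hot} imply $t^{a-1}Q\le C\dot S$. Hence $\dot\Gamma\le C\dot S+3\tau\Gamma/t^2$. Gronwall's inequality and $\Phi\ge0$ give, respectively,
\begin{equation}
\Gamma\le C(1+\Delta S),\qquad \Delta S\le C+\kappa N\ln(t^aG)\le C+\kappa N\ln\Gamma .\label{loop}
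\end{equation}
These two inequalities force $\Gamma$ and $\Delta S$ to be bounded. The last two terms of eq.~\eqref{Gamma} are then absolutely integrable. The first term is non-positive, so it is integrable too, and $\Gamma$ converges. As $\Gamma-t^aG=O(1/t)$, the product $t^aG$ has the same limit. This limit is positive by eq.~\eqref{loop} and $\Delta S\ge0$, which proves eq.~\eqref{mean}.

To show that a restriction on the temperature is needed, we assemble a fireball from drops whose explosions are delayed by the bulk viscosity. Set $\eta=\lambda=0$ and let $t'=t-t_0$. Each drop is a spherical solution of type (b), $A=\rho(t')\mathbf 1$, with $\cT=1-s/6$ and $\cV=\cT^2$ for $s<6$ and vacuum outside. Fix $0<\omega<a$. Drop $j=1,2,\dots$ has $N_j$ particles and starts with $\dot\rho=0$, $T_c=T_j$ and $\rho=\rho_j$, where
\begin{equation}
t_j=2^j,\qquad N_j=\frac{1}{j^2t_j},\qquad T_j=t_j^{\,1-a+\omega},\qquad
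\rho_j=\tau\sqrt{\frac{3\kappa T_j}{m}}\,\exp\Big(-\frac{t_j}{3\tau}\Big).
\end{equation}
It obeys $m\rho\ddot\rho=T_c(1-\tau\theta)$ with $\theta=3\dot\rho/\rho$, and $\frac32m\dot\rho^2+\kappa T_c=\kappa T_j$. At $\theta=1/\tau$ we would have $\dot\theta<0$, so $0\le\theta<1/\tau$ at all times. Hence $\dot\rho\le\rho_j\exp[t'/(3\tau)]/(3\tau)$, and energy conservation gives $T_c\ge T_j/2$ for $t'\le t_j$. It also gives $T_c\le T_j$ and a drop radius of at most $C\sqrt{T_j}\,(\tau+t')$ at all times, with $C$ independent of $j$.

Place the centres on a line at $V_j(\tau+t')$, where $V_j=C_1\sum_{i\le j}(1+\sqrt{T_i})$. Since $T_{j-1}\le2T_j$, the drops never touch if $C_1$ is large, and every bounded region meets only finitely many of them. We have $V_j^2\le Cj^2(1+T_j)$, so $\sum N_j(V_j^2+T_j)<\infty$. On bounded time intervals, drop $j$ contributes $O(N_jt_j)=O(j^{-2})$ to $\int|\sigma|$ and to $\int n|\ln n|$. As $\theta$ is bounded, the balance laws of the drops can be summed, and their union is a finite fireball.

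At $t'=t_j$ we have $t^aG\ge t_j^aN_jT_j/C=t_j^{\omega}/(Cj^2)$, which tends to infinity. The cooling law in eq.~\eqref{mean} thus fails. For $\kappa<3$ we may take $\omega<a-1$, and then the temperature is bounded (the density is not). Result~\ref{r4} is proved.

\subsection{Asymptotic analysis for arbitrary shapes and $\zeta\propto n$}

Let $\zeta=\nu n$. From $\Phi\ge0$ and $\Delta S\ge0$ we have $T_*\ge t^{-a}/C$. Since $\int\zeta T=\nu P\le\nu NT_*$, it follows that $J\le C\int^\infty t^{a-2}dt$. This is finite for $\kappa>3$, and Result~\ref{r1} gives the first line of eq.~\eqref{three}.

For $\kappa\le3$ we use the variable $x=\ln t$, denote $d/dx$ by a prime, and put
\[
g=tT_*,\qquad y=Y/N,\qquad \bar S=S/N,\qquad k=(2-a)\,g\,W/G\ge0 .
\]
Now $\int\zeta\theta=\nu\dot Y$ is a total derivative. Eq.~\eqref{G}, the inequality $(\int\zeta\theta)^2\le\dot S\int\zeta T$ and eq.~\eqref{gibbs} become
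\begin{gather}
g'=(1-a)g+a\nu y'-k,\qquad \bar S'\ge\frac{\nu y'^2}{g},\label{sys1}\\
\bar S\le\kappa\ln g-\kappa x+y,\qquad y\le3x+C.\label{sys2}
\end{gather}
These four relations suffice to determine the asymptotics.

\emph{The case $\kappa<3$.} Let $\mu=1-\kappa/3>0$ and $z=y'-\mu g/\nu$, so that $g'=a\nu z-k$. By eq.~\eqref{sys1}, the function
\[
L=\mu y+\frac{\mu g}{a\nu}-\bar S
\]
is non-increasing:
\begin{equation}
L'\le2\mu y'-\frac{\mu^2g}{\nu}-\frac{\nu y'^2}{g}-\frac{\mu k}{a\nu}=-\frac{\nu z^2}{g}-\frac{\mu k}{a\nu}.\label{Lprime}
\end{equation}
By eq.~\eqref{sys2},
\begin{equation}
L\ge\frac\kappa3(3x-y)+\Big(\frac{\mu g}{a\nu}-\kappa\ln g\Big).
\end{equation}
Both terms on the right are bounded below, and $L$ is bounded above. So $L$ and both terms are bounded. Thus $g$ stays between two positive constants, $y=3x+O(1)$, and $\bar S=\mu y+O(1)=(3-\kappa)x+O(1)$.

Eq.~\eqref{Lprime} also shows that $z^2$ and $k$ are integrable. Fix $\ell>0$. As $x\to\infty$, the integrals of $|z|$ and $|g'|$ over $[x,x+\ell]$ tend to zero. Therefore
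\[
y(x+\ell)-y(x)=\ell\mu g(x)/\nu+o(1).
\]
The left side differs from $3\ell$ by at most a constant $C$ independent of $\ell$, so $\limsup|\mu g/\nu-3|\le C/\ell$. Letting $\ell\to\infty$ gives $g\to3\nu/\mu=9\nu/(3-\kappa)$.

\emph{The case $\kappa=3$.} We work on $x\ge x_1>1$ and put $Z(x)=\int_{x_1}^xk\,dx$. Eqs.~(\ref{sys1},\ref{sys2}) give
\begin{equation}
g=\nu y-Z+\mathrm{const}\le3\nu x-Z+C,\qquad \bar S\le3\ln x-(3x-y)+C.\label{crit3}
\end{equation}
Since $\bar S$ is bounded below, $y=3x+O(\ln x)$. The inequality of arithmetic and geometric means gives
\[
\bar S'\ge\frac{\nu y'^2}{g}\ge\frac{2y'}{x}-\frac{g}{\nu x^2}\ge\frac{2y'}{x}-\frac3x+\frac{Z-C}{\nu x^2}.
\]
Integration by parts shows that $\int_{x_1}^xy'\,dx/x=3\ln x+O(1)$. Hence
\begin{equation}
\bar S\ge3\ln x+\frac1\nu\int_{x_1}^x\frac{Z\,dx}{x^2}-C.
\end{equation}
Comparing this with eq.~\eqref{crit3}, we find $\bar S=3\ln x+O(1)$, $y=3x+O(1)$ and $\int^\infty Z\,dx/x^2<\infty$. As $Z$ is non-decreasing, $Z(x)/x\le\int_x^\infty Z\,dx/x^2\to0$. Therefore $g\sim3\nu x$, which completes the proof of Result~\ref{r5}.

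\subsection{Approach to the Hubble flow}
\label{sec:hubble}

Consider, for constant $\kappa$, any finite fireball with $J<\infty$, or with $\zeta=\tau p$ and eq.~\eqref{hot}, or with $\zeta=\nu n$. In each case $W\le\kappa NT_*$ decays at least as a power of $t$. The velocity field thus approaches $\br/t$ in the mean square, whatever the initial flow was.

For $\kappa>3/2$ the proofs also give
\begin{equation}
\int^\infty\Big(1-\frac{\bar T}{T_*}\Big)\frac{dt}{t}=\int^\infty\frac WG\,\frac{dt}{t}<\infty .
\end{equation}
This is the integrability of $\Lambda/(tT_*)$ in Result~\ref{r1}, of $t^{a-1}W$ in eq.~\eqref{Gamma}, and of $k/g$ in the last subsection. (For $\kappa=3$, note that $\int_{x_1}^\infty k\,dx/x=\int_{x_1}^\infty Z\,dx/x^2$.) In this averaged sense the cooling laws hold for the ordinary mean temperature as well.

Finally, $Y\ge3N\ln t-C$ in all these cases. This was shown above for $\zeta=\nu n$ with $\kappa\le3$, and otherwise it follows from eqs.~\eqref{gibbs} and \eqref{mean}. The rescaled densities $f_t(\boldsymbol\xi)=t^3n(t\boldsymbol\xi,t)$ have mass $N$, bounded second moments, and $\int f_t\ln f_t\,d^3\xi=3N\ln t-Y\le C$. By the Dunford-Pettis theorem they are weakly precompact in $L^1$. For a smooth, compactly supported $\chi$, eq.~\eqref{cont} gives
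\begin{equation}
\Big|\frac{d}{dt}\int f_t\chi\,d^3\xi\Big|\le\frac{\sup|\nabla\chi|}{t}\sqrt{\frac{2NW}{m}},
\end{equation}
which is integrable in time. Hence $f_t$ converges weakly to an integrable profile of mass $N$. Since $W\to0$, this profile is also the final distribution of flow velocities.

\section{Summary}

We have proved that all rotating, triaxial solutions~\eqref{ansatz} with viscosities proportional to the pressure are asymptotically perfect, as conjectured in ref.~\cite{KCC}. For temperature dependent coefficients, eq.~\eqref{crit} is the exact limit of this behaviour, and the shear viscosity plays no role in it. For constant $\kappa$, $\zeta/p$ and $\eta/p$, each perfect solution is the asymptote of exactly one viscous solution. Within this family the final state alone therefore carries no information on either viscosity.

The thermodynamic part of the phenomenon needs no symmetry. Finite entropy production and adiabatic cooling hold for all finite fireballs if $\zeta=0$, and under the temperature restriction~\eqref{hot} if $\zeta\propto p$. If $\zeta=\nu n$, they hold precisely when $\kappa>3$. For $\kappa\le3$ the leading late time temperature loses all memory of the initial state and determines the bulk viscosity instead.

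Our results assume a heat capacity of at least $3/2$ per particle. For arbitrary shapes they concern global quantities of solutions that exist for all times. Global existence for general data, and pointwise convergence of such solutions to a perfect fluid flow, are not proved here.

\end{document}
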